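\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}
\title[A geodesic proof of hemisphere rigidity]{A Geodesic Proof of the
Hang--Wang Rigidity Theorem for the Hemisphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Ricci version of Min-Oo's conjecture, a theorem of
Hang and Wang. It uses only the variation formulas for arc length and Bishop's
inequality, and involves no partial differential equation.
\end{abstract}
\maketitle

\section{Introduction}

By work of Miao \cite{M} and Shi--Tam \cite{ST}, the positive mass theorem
allows one to recognize the Euclidean ball from the geometry of its boundary
and the sign of its scalar curvature. Min-Oo conjectured an analogous
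characterization of the hemisphere. This turned out to be false in every
dimension $n\geq3$ \cite{BMN}. Hang and Wang showed that it is true if the
lower bound is placed on the Ricci curvature.

\begin{theorem}[{Hang--Wang \cite[Theorem 2]{HW}}]\label{main}
Let $(M^n,g)$, $n\geq2$, be a smooth, compact, connected Riemannian manifold
with boundary $\Sigma$. Assume that
\begin{itemize}
\item $\Ric\geq(n-1)g$,
\item $\Sigma$, with the induced metric, is isometric to the unit sphere
$\mathbb{S}^{n-1}$,
\item the second fundamental form $\Pi$ of $\Sigma$ is nonnegative.
\end{itemize}
Then $(M,g)$ is isometric to the closed unit hemisphere $\mathbb{S}^n_+$.
\end{theorem}

Here $\Pi(X,Y)=\langle\nabla_X\nu,Y\rangle$, where $\nu$ is the outer unit
normal.

The proof in \cite{HW} is analytic. It starts from Reilly's estimate \cite{R}
for the first Dirichlet eigenvalue, whose equality case is itself a rigidity
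theorem for the hemisphere. One then solves $\Delta u+nu=0$ with linear
boundary values, applies the Bochner formula, the strong maximum principle and
the Hopf lemma to $|\nabla u|^2+u^2$, selects a solution with vanishing normal
derivative, and integrates Obata's equation. For extensions and applications
see \cite{MW,L,GLZ}. As far as we know, proofs which avoid this boundary value
problem have needed a bound on the sectional curvature. The case $n=2$ goes
back to Toponogov \cite{T}, with another proof in \cite{HW}. For sectional
curvature at least $1$, the theorem follows from work of Grove--Petersen
\cite{GP} on Alexandrov spaces.

The purpose of this note is to prove Theorem \ref{main} with none of these
tools. We show directly, by one second variation computation, that antipodal
points of $\Sigma$ are at distance $\pi$ in $M$. This puts $M$ in the equality
case of Myers' theorem, where Bishop's inequality finishes the proof. The
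companion result \cite[Theorem 3]{HW}, on domains in the open hemisphere, is
not discussed here.

Several ideas are borrowed. The use of linear functions on $\Sigma$ comes from
\cite{HW}, and the inequality $G_a\geq0$ below is an integrated counterpart of
$|\nabla u|^2+u^2\leq1$. Varying a geodesic whose ends slide on hypersurfaces
is Frankel's method \cite{F}. Minimizing a function of two points is familiar
from Huisken's chord--arc estimate \cite{H} and, under a Ricci bound, from
Andrews--Clutterbuck \cite{AC}. The last step is Cheng's maximal diameter
theorem \cite{Che} in the presence of a boundary, and we prove it by a variant
of Shiohama's volume argument \cite{S}.

The distance estimate is established in Section 2, and Theorem \ref{main} is
deduced from it in Section 3.

\section{The distance between antipodal points}

From now on $M$ is as in Theorem \ref{main}, and $\Sigma$ is identified with
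$\mathbb{S}^{n-1}\subset\mathbb{R}^n$. Let $d$ be the distance in $M$ and
$\delta$ the spherical distance on $\Sigma$. Any two points of $M$ are joined
by a shortest path, and the portions of such a path in $M\setminus\Sigma$ are
geodesics. On $\Sigma\times\Sigma$ we have $d\leq\delta$. Since $\Sigma$ is a
smooth compact hypersurface,
\begin{equation}\label{local}
\delta/d\rightarrow1\quad\text{uniformly as }d\rightarrow0.
\end{equation}

\begin{proposition}\label{anti}
For every $p\in\Sigma$ we have $d(-p,p)=\pi$.
\end{proposition}

Fix $p$ and let $f(x)=\langle p,x\rangle$. For $0\leq a<1$ and $x,y\in\Sigma$
define
\[
h(x)=h_a(x)=\arcsin\bigl(af(x)\bigr),\qquad G_a(x,y)=d(x,y)-h(y)+h(x).
\]
Since $G_a(-p,p)=d(-p,p)-2\arcsin a$, our goal is to show that $G_a\geq0$.
Differentiating $\sin h=af$, and using $|\nabla_\Sigma f|^2=1-f^2$ and
$D^2_\Sigma f=-fg$, we find
\begin{equation}\label{h}
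|\nabla_\Sigma h|^2=\frac{a^2(1-f^2)}{1-a^2f^2}\leq a^2,\qquad
D^2_\Sigma h=-(\tan h)\,(g-dh\otimes dh).
\end{equation}

\begin{lemma}\label{chord}
Suppose $x,y\in\Sigma$ are joined by a shortest path which meets $\Sigma$ only
at its ends, and $0<G_a(x,y)<d(x,y)$. Then $(x,y)$ is not a local minimum point
of $G_a$ on $\Sigma\times\Sigma$.
\end{lemma}

\begin{proof}
Assume that it is. The path is a unit speed geodesic
$\gamma:[0,L]\rightarrow M$ from $x$ to $y$. Write $T=\gamma'$.

First, $\gamma$ is transversal to $\Sigma$ at both ends. If $T(L)$ were tangent
to $\Sigma$, we could move $y$ a distance $s$ along $\Sigma$ in the direction
$-T(L)$, arriving within $o(s)$ of $\gamma(L-s)$. This would lower $d$ by at
least $s-o(s)$ and change $h$ by at most $as$, and so would lower $G_a$. The
same argument applies at $x$.

Let $X$ be a vector field along $\gamma$ which is tangent to $\Sigma$ at both
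ends, and let $X^\perp=X-\langle X,T\rangle T$. Take a variation $\gamma_s$
with variation field $X$ whose endpoints $x_s,y_s$ move along geodesics of
$\Sigma$. By transversality the curves $\gamma_s$ lie in $M$ for small $|s|$.
Hence
\[
F(s)=\operatorname{length}(\gamma_s)-h(y_s)+h(x_s)\geq G_a(x_s,y_s)\geq F(0).
\]
The first variation formula gives
$0=F'(0)=\bigl[\langle X,T\rangle-dh(X)\bigr]_0^L$. As $X(0)$ and $X(L)$ can be
chosen independently, $dh(X)=\langle X,T\rangle$ at each end. There
(\ref{h}) becomes
\[
D^2_\Sigma h(X,X)=-|X^\perp|^2\tan h.
\]
The endpoints have acceleration $-\Pi(X,X)\nu$ in $M$, so the second variation
formula gives
\begin{equation}\label{second}
\begin{split}
0\leq F''(0)={}&\int_0^L\Bigl(|\nabla_TX^\perp|^2
-\langle R(X^\perp,T)T,X^\perp\rangle\Bigr)dt\\
&+\Bigl[|X^\perp|^2\tan h\Bigr]_0^L
-\Bigl[\Pi(X,X)\langle\nu,T\rangle\Bigr]_0^L.
\end{split}
\end{equation}
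The last bracket is nonnegative and may be dropped, because $\Pi\geq0$ and
$\langle\nu,T\rangle$ is negative at $x$ and positive at $y$.

Now interpolate linearly between $h(x)$ and $h(y)$:
\[
\theta(t)=h(x)+kt,\qquad k=\frac{h(y)-h(x)}{L}=1-\frac{G_a(x,y)}{L}\in(0,1).
\]
Let $E_1,\dots,E_{n-1}$ be parallel orthonormal fields perpendicular to $T$. By
transversality we can add to $(\cos\theta)E_i$ a function times $T$ so that the
sum is tangent to $\Sigma$ at both ends. Apply (\ref{second}) to these $n-1$
fields and average. Since $\Ric(T,T)\geq n-1$, we get
\begin{align*}
0&\leq\int_0^L\bigl(k^2\sin^2\theta-\cos^2\theta\bigr)dt
+\Bigl[\sin\theta\cos\theta\Bigr]_0^L\\
&=(k-1)\int_0^L\bigl(k\sin^2\theta+\cos^2\theta\bigr)dt<0,
\end{align*}
where we used $(\sin\theta\cos\theta)'=k(\cos^2\theta-\sin^2\theta)$. This
contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{anti}]
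Fix $b\in(0,1)$ and let $c=(1-b)/2$. For $0\leq a\leq b$ we have
$G_a\geq d-b\delta$ by (\ref{h}). So by (\ref{local}) there is
$\varepsilon\in(0,d(-p,p))$ such that
\begin{equation}\label{near}
G_a(x,y)\geq c\,d(x,y)\quad\text{whenever }d(x,y)\leq2\varepsilon
\text{ and }0\leq a\leq b.
\end{equation}
The function
\[
m(a)=\min\{G_a(x,y):x,y\in\Sigma,\ d(x,y)\geq\varepsilon\}
\]
is continuous on $[0,b]$, and $m(0)\geq\varepsilon$. We claim that $m(b)>0$.

Otherwise $0<m(a)<c\varepsilon$ for some $a\in(0,b)$. Together with
(\ref{near}), this shows that $G_a>0$ at all pairs of distinct points. Let
$(x,y)$ realize $m(a)$. By (\ref{near}) we have $d(x,y)>2\varepsilon$. Thus
$(x,y)$ is a local minimum point of $G_a$ on $\Sigma\times\Sigma$, and
$0<G_a(x,y)<d(x,y)$. By Lemma \ref{chord}, a shortest path from $x$ to $y$ must
pass through a third point $z\in\Sigma$. Then
\[
m(a)=G_a(x,y)=G_a(x,z)+G_a(z,y).
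\]
One of $d(x,z)$ and $d(z,y)$ exceeds $\varepsilon$, so one term on the right is
at least $m(a)$. The other is positive, which is absurd.

Hence $G_b(-p,p)\geq m(b)>0$, that is, $d(-p,p)>2\arcsin b$. Letting
$b\rightarrow1$ we obtain $\pi\leq d(-p,p)\leq\delta(-p,p)=\pi$.
\end{proof}

Some use of the smoothness of $\Sigma$ is unavoidable. As observed in
\cite{GP}, the intersection of two hemispheres meeting at an angle less than
$\pi$ is convex, and its boundary is intrinsically $\mathbb{S}^{n-1}$. In that
example (\ref{local}) fails along the edge.

\section{The proof of Theorem \ref{main}}

We use Bishop's inequality in its form along a single geodesic; see
\cite[Section III.4]{Cha}.

\begin{theorem}[Bishop]\label{bishop}
Assume $\Ric\geq(n-1)g$, and let $\gamma_\xi(t)=\exp_p(t\xi)$ be a unit speed
geodesic with no point conjugate to $p$ for $0<t<\tau$. Then $\tau\leq\pi$, and
along $\gamma_\xi$ the volume element in polar coordinates is
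\[
j(t,\xi)\sin^{n-1}t\,dt\,d\xi,
\]
where $j(\cdot,\xi)$ is nonincreasing on $(0,\tau)$ and $j(0^+,\xi)=1$. If
$j(\cdot,\xi)\equiv1$, then $g=dt^2+\sin^2t\,g_{\mathbb{S}^{n-1}}$ along
$\gamma_\xi$.
\end{theorem}

The next lemma shows that the boundary does not obstruct polar coordinates.

\begin{lemma}\label{polar}
A shortest path from $p\in\Sigma$ to an interior point is a geodesic which
leaves $\Sigma$ transversally at $p$ and does not meet $\Sigma$ again.
\end{lemma}

\begin{proof}
By Proposition \ref{anti} every great semicircle $\sigma$ of $\Sigma$ is a
shortest path in $M$. In particular $d=\delta$ on $\Sigma\times\Sigma$. Push
$\sigma$ into $M$ along $-\psi\nu$, where $\psi$ vanishes at the ends and is
positive between them. The first variation formula gives
$-\int_\sigma\psi\,\Pi(\sigma',\sigma')\geq0$, so $\Pi=0$. Thus a geodesic
tangent to $\Sigma$ stays in $\Sigma$.

Let $q$ be the last point of the given path on $\Sigma$. After $q$ the path is
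an interior geodesic, so it leaves $\Sigma$ transversally. If $q\neq p$, we
replace the part before $q$ by a great circle arc of the same length and obtain
a shortest path with a corner at $q$. This is impossible, since in a half space
chart the corner can be cut by a straight segment.
\end{proof}

Fix $p\in\Sigma$, let $r_p=d(p,\cdot)$, and let $U$ be the open half sphere of
inward unit vectors at $p$. For $\xi\in U$ let $\tau(\xi)$ be the supremum of
those $t$ for which $\gamma_\xi|_{[0,t]}$ is a shortest path to an interior
point. By Lemma \ref{polar} every interior point is reached by such a geodesic.
So, just as on a closed manifold, there are no conjugate points before
$\tau(\xi)$, and the pairs $(t,\xi)$ with $0<t<\tau(\xi)$ are coordinates on
$M$ outside a set of measure zero. By Theorem \ref{bishop} we have
$\tau\leq\pi$, and hence $r_p\leq\pi$.

Set $j(t,\xi)=0$ for $\tau(\xi)\leq t<\pi$. Then $j(\cdot,\xi)$ is
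nonincreasing on $(0,\pi)$. Pairing $t$ with $\pi-t$ gives
\begin{equation}\label{int}
\int_M\cos r_p\,d\mu=\int_U\int_0^{\pi/2}
\bigl(j(t,\xi)-j(\pi-t,\xi)\bigr)\cos t\,\sin^{n-1}t\,dt\,d\xi\geq0.
\end{equation}
Likewise $\int_M\cos r_{-p}\,d\mu\geq0$. On the other hand
$r_p+r_{-p}\geq\pi$ by Proposition \ref{anti}, so
$\cos r_p+\cos r_{-p}\leq0$ everywhere. Therefore equality holds in
(\ref{int}), and
\begin{equation}\label{sum}
r_p+r_{-p}\equiv\pi.
\end{equation}

Given $\xi\in U$, follow $\gamma_\xi$ for a short time and then take a shortest
path to $-p$. By (\ref{sum}) the resulting curve is a shortest path from $p$ to
$-p$. It has no corner, and by Lemma \ref{polar} it meets $\Sigma$ only at its
ends. So it coincides with $\gamma_\xi$, and $\tau(\xi)=\pi$. By (\ref{sum}) we
also have $r_p<\pi$ in the interior. Thus polar coordinates identify
$M\setminus\Sigma$ with $(0,\pi)\times U$, and $j$ is continuous there.

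Equality in (\ref{int}) now gives $j(t,\xi)=j(\pi-t,\xi)$ for all $t$ and
$\xi$. As $j$ is monotone in $t$, we get $j\equiv1$. By Theorem \ref{bishop},
\[
g=dt^2+\sin^2t\,g_{\mathbb{S}^{n-1}}\quad\text{on }(0,\pi)\times U.
\]
This is the open hemisphere, written in polar coordinates about a point of the
equator. Passing to metric completions, we conclude that $(M,g)$ is isometric
to $\mathbb{S}^n_+$. \qed

\end{document}
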